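# Approximate Counting in Real Arithmetic with a Multiplicative Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The model count of a formula of real arithmetic is the volume of its set of models. Chistikov, Dimitrova, and Majumdar showed that an SMT oracle suffices to approximate this count with an additive error when the formula is existential and linear. We obtain a multiplicative error for nonlinear formulas with any fixed number $j$ of quantifier blocks, although their counts can be doubly exponentially small. Our algorithm runs in randomized polynomial time and queries sentences with $\max(j,3)$ blocks. Thus approximate counting is equivalent to decision at every level $j\ge3$. At every level, including the existential one, an oracle of the same level suffices for a multiplicative approximation of the logarithm of the normalized count. In the existential linear case it suffices for the count itself. We give applications to sets of lower dimension and to probabilistic programs.

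**Keywords:** #SMT · model counting · volume computation · theory of the reals · probabilistic programming

## 1 Introduction

Many questions about probabilistic programs and information flow ask how large the set of models of a formula is. For Boolean formulas, hashing reduces the approximate version of this question to satisfiability [21, 12]. The error is multiplicative, so the answer is informative even when models are rare.

Chistikov, Dimitrova, and Majumdar [6] carried this reduction over to satisfiability modulo theories (SMT). For bounded integer arithmetic their error is again multiplicative. For bounded existential linear real arithmetic it is additive: a prescribed fraction of the volume of the enclosing box [6, Theorem 2]. Their queries in that case use both integer and real variables.

In this paper we prove a multiplicative version of that theorem and remove its restrictions to linear constraints and to existential quantifiers.

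Specifically, for formulas with polynomial constraints and $j$ quantifier blocks, we approximate the model count within a factor $1+\varepsilon$ in randomized time polynomial in the formula size and $1/\varepsilon$. The oracle decides real sentences with $\max(j,3)$ blocks. For $j\ge3$ this oracle is the weakest possible, since a multiplicative approximation decides satisfiability.

For nonlinear formulas with $j=1,2$ we do not obtain the factor $1+\varepsilon$ from an oracle of the same level. With such an oracle we approximate the logarithm of the normalized count within a factor $1+\varepsilon$.

As an application, we estimate values of loop-free probabilistic programs without any lower bound on the probability of termination.

### Techniques

A positive count of a linear formula $\varphi$ is at least $2^{-\operatorname{poly}(|\varphi|)}$, so a grid whose points have polynomially many bits is fine enough. With multiplication, the count can be $2^{-2^n}$ for a formula with $O(n)$ atoms. The models can form a thin curved strip around a point with irrational coordinates, and no such grid measures them.

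We therefore change coordinates. For each $i$ we construct a finite set of *centres*, depending on $x_1,\dots,x_{i-1}$, and replace $x_i$ by its displacement from the nearest centre. Our main geometric result says that, for most models, the product of the displacements exceeds the count by at most a singly exponential factor. A floating-point grid on the displacements is then fine enough.

The centres must be definable without spending new quantifiers on each coordinate in turn. We achieve this by showing that the volume of a slice can concentrate only near points determined by a critical point problem of polynomial size. The proof expresses slice volumes through periods of smooth complex hypersurfaces and uses an estimate from Hodge theory.

Finally, centres are real numbers that may lie extremely close together, and they must be converted to bit strings before hashing. This step is the only reason for the third quantifier block.

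### Counting in SMT

Convex bodies admit multiplicative volume approximation without an SMT oracle [10], and so do explicitly listed unions of them [4, 2]. Shaw, Sarkar, and Meel [19] obtain a multiplicative guarantee for quantifier-free linear formulas by first listing the polytopes, of which there can be exponentially many. Shaw and Meel [18] apply hashing to hybrid formulas, counting projections onto discrete variables. For nonlinear constraints, Koiran [14] and Karpinski and Macintyre [13] give additive approximations by sampling. We know of no earlier polynomial-time reduction from multiplicative volume approximation to decision for nonlinear formulas, even quantifier-free ones.

### Related work

The closest work is [6], which builds on the discretization of Dyer and Frieze [9]. We use its hashing procedure as a subroutine. Lairez, Mezzarobba, and Safey El Din [15] compute volumes to high precision by treating slice volumes as periods and cutting at critical values. We share this viewpoint, but use periods only in the analysis.

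Our normal form for quantified formulas uses a Łojasiewicz inequality in the manner of Schaefer and Štefankovič [17]. Our conversion of centres to bit strings adapts the majority-certificates idea of Aaronson and Drucker [1], together with boosting and min-wise hashing [5]. The estimate from Hodge theory is due to Simpson [20], and we use the explicit form given by Sabbah and Schnell [16].

### Contributions

1. We reduce multiplicative model counting in nonlinear real arithmetic to decision (Theorem 1), also for sets of lower dimension (Corollary 1).
2. With an oracle for the input fragment alone, we approximate the logarithm of the count (Theorem 2) and, in the existential linear case, the count itself (Theorem 3).
3. We construct existentially definable centres that locate the volume of a semialgebraic set (Proposition 1).
4. We approximate upper and lower values of probabilistic programs with a multiplicative error (Theorem 4).

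## 2 The #SMT Problem for Real Arithmetic

### Preliminaries

Fix $j\ge1$. Let $\mathsf{NRA}_j$ consist of the prenex formulas over $(\mathbb R,+,-,\times,<)$ with integer constants in binary and at most $j$ quantifier blocks, the first existential. Let $\mathsf{RA}$ be the linear part of $\mathsf{NRA}_1$. An *oracle* for a fragment decides its sentences.

As in [6], every free variable $x_i$ of an input $\varphi(x_1,\dots,x_k)$ has a bounded domain $[a_i,b_i]$, here with rational endpoints. Quantified variables may be unbounded. The *model count* $\mathsf{mc}(\varphi)$ is the Lebesgue measure of the set of models, and $\mathcal U=\prod_i(b_i-a_i)$.

Bounded integer variables can be simulated by their bits. If such a variable is free, we replace each value $z$ by the interval $[z,z+1)$. Polynomials may be given by arithmetic circuits: gate values are uniquely determined, so they can be quantified in the innermost block, whichever its type.

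### Approximate model counting

An algorithm approximates $c\ge0$ *with a multiplicative error* if, given $\varepsilon>0$, it returns a number in $[c/(1+\varepsilon),(1+\varepsilon)c]$ with probability at least $3/4$. Taking medians reduces the failure probability, and we do so without comment. Time is measured on a Turing machine, in terms of $|\varphi|+1/\varepsilon$. Outputs have the form $r2^{-e}$, with a rational $r$ and an integer $e$ in binary.

**Theorem 1.** *For every fixed $j\ge1$, model counts of $\mathsf{NRA}_j$ formulas can be approximated with a multiplicative error in randomized polynomial time with an oracle for $\mathsf{NRA}_{\max(j,3)}$.*

Conversely, a sentence with a dummy free variable in $[0,1]$ has count $1$ if true and $0$ if false. So for $j\ge3$ approximate counting and decision are equivalent under randomized Turing reductions.

**Corollary 1.** *With the same resources, one can find the dimension $n$ of a nonempty set of models and approximate its $n$-dimensional Hausdorff measure with a multiplicative error. For $n=0$ this is the number of models.*

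**Theorem 2.** *For every fixed $j\ge1$, in randomized polynomial time with an oracle for $\mathsf{NRA}_j$, one can decide whether an $\mathsf{NRA}_j$ formula $\varphi$ has count zero. If the count is positive, one can estimate it within a factor $2^{\operatorname{poly}(|\varphi|)}$ and approximate $\log_2(2\mathcal U/\mathsf{mc}(\varphi))$ with a multiplicative error.*

The linear case is much simpler. We record it for direct comparison with [6, Theorem 2].

**Theorem 3.** *Model counts of $\mathsf{RA}$ formulas can be approximated with a multiplicative error in randomized polynomial time with an oracle for $\mathsf{RA}$.*

## 3 Proof Techniques

This section proves the results of Section 2, except that the proof of Proposition 1 is given in the Appendix. After rescaling, the set of models is $S\subseteq[0,1]^k$. We write $\mu=\operatorname{vol}S$ and $x_{<i}=(x_1,\dots,x_{i-1})$.

### 3.1 Size bounds

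Put $N=|\varphi|+\lceil1/\varepsilon\rceil$. A quantity is *exponential* if it is at most $2^{N^{O(1)}}$. For an exponential positive integer $E$, we call $2^E$ *huge* and $2^{-E}$ *tiny*. Repeated squaring defines these numbers by formulas of polynomial size. The letter $B$ denotes an exponential bound that may grow from one statement to the next. Implicit constants depend only on $j$, so the algorithm knows all these bounds.

A formula is *short* if it is constructed in polynomial time and has $O(1)$ quantifier blocks. A set in $N^{O(1)}$ variables is *tame* if it has a quantifier-free definition by exponentially many integer polynomials of exponential degree and exponential coefficient length. A function is tame if its graph is. A *fibre* of a set is obtained by fixing some variables to arbitrary real values.

We use semialgebraic choice, the monotonicity theorem, and the following facts.

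**(T1)** *Tameness is preserved by Boolean operations and by $O(1)$ quantifier blocks. In particular, short formulas define tame sets.* This is quantifier elimination [3, Theorem 14.16].

**(T2)** *A fibre of a tame set in $\mathbb R$ is a union of exponentially many points and intervals. A fibre in $\mathbb R^n$ with empty interior lies in the zero set of a nonzero real polynomial of exponential degree.* For both claims, multiply the defining polynomials that remain nonzero after the substitution. By projecting to the axes, we see that finite fibres have exponential size.

**(T3)** *The nonzero finite endpoints of a tame subset of $\mathbb R$ lie, in absolute value, between a tiny and a huge number.* This is Cauchy's root bound. Hence a bounded tame function has a huge upper bound. Also, a tame set of positive measure contains a cube of tiny side, so its measure has a tiny lower bound.

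**(T4)** *Let $A_\delta\subseteq[0,1]^n$, $\delta>0$, be the fibres of a tame set. Suppose that almost every $x$ lies outside $A_\delta$ for all sufficiently small $\delta$. Then for every tiny $\eta$ there is a tiny $\delta_0$ such that $\operatorname{vol}A_\delta\le\eta$ for $\delta\le\delta_0$.*

To see this, write each nonzero defining polynomial as $\delta^l(P_0(x)+\delta P_1(x,\delta))$ with $P_0\ne0$. For $0<\zeta<1$, a nonzero integer polynomial of degree at most $D$ has absolute value at least $\zeta^{nD}$ outside a subset of the cube of measure $2nD\zeta$. This follows by factoring in the last variable and applying induction to the leading coefficient. So, outside a set of measure $\eta$, all $|P_0|$ exceed a tiny number. There all signs are constant for $0<\delta\le\delta_0$, with $\delta_0$ tiny.

**(T5)** *A short existential formula has a tame choice of witnesses.* Add variables to turn its matrix into a system of equations. Among the solutions of least norm, take the lexicographically least.

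### 3.2 Counting on a grid

The first lemma is the method of [6, 9] with an exponentially fine grid.

**Lemma 1.** *Let $\psi$ be an $\mathsf{NRA}_j$ formula with count $W$. In randomized time polynomial in $|\psi|$, $1/\varepsilon$, and $a$, with an oracle for $\mathsf{NRA}_j$, one can compute $\widehat W$ such that $|\widehat W-W|\le\varepsilon W+2^{-a}$. If $\psi$ is in $\mathsf{RA}$, an oracle for $\mathsf{RA}$ suffices.*

*Proof.* Rescale the domain to $[0,1]^n$. By (T2), each axis-parallel line meets the set of models in at most $B$ points and intervals. Replace Lebesgue measure by the uniform measure on $\{0,2^{-g},\dots,1-2^{-g}\}$, one coordinate at a time. The measure of the set changes by at most $nB2^{-g}$, so a polynomially large $g$ suffices.

Now count the satisfying grid points with a multiplicative error by hashing [6, Section 3.1]. That procedure only asks whether polynomially many copies of the formula are satisfiable together with parity constraints on the bits. Such queries stay in the fragment of $\psi$. ∎

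*Proof of Theorem 3.* The set $S$ is a finite union of projections of convex sets, each given by strict and weak inequalities from $\varphi$. If $\mu>0$, one of these projections has positive volume. Its closure is a polytope, the projection of a polyhedron of polynomial description size. Every vertex of the polytope is the image of a minimal face of the polyhedron, and that face contains a rational point of polynomial length. Some $k+1$ vertices therefore span a simplex of volume at least $2^{-\operatorname{poly}(|\varphi|)}$. This bounds $\mu$ from below. Apply Lemma 1 with a sufficiently large polynomial $a$, and return $0$ if the estimate is below half of that bound. ∎

### 3.3 Centres and their names

The next statement is our main geometric tool.

**Proposition 1 (centres).** *For every tiny $\eta$ there are short existential formulas defining sets $C_i(p)\subseteq[0,1]$, for $1\le i\le k$ and $p\in[0,1]^{i-1}$, with the following properties. Each $C_i(p)$ is nonempty, and it is finite for almost every $p$. For all $x\in S$ outside a set of measure at most $\eta$,*
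$$\prod_{i=1}^k\operatorname{dist}\bigl(x_i,C_i(x_{<i})\bigr)\le B(\mu+\eta).\tag{1}$$

To avoid counting a model twice, we must give each centre exactly one name.

**Proposition 2 (names).** *Let $C(p)\subseteq[0,1]$ be defined by a short existential formula, and let $\sigma$ be tiny. In randomized polynomial time one can construct an $\mathsf{NRA}_3$ formula $\mathrm{Name}(p,c,\nu)$, where $\nu$ is a bit string of polynomial length, such that:*

1. *whenever $C(p)$ is finite, the formula defines a function $c\mapsto\nu$ on $C(p)$;*
2. *for each $p$ such that distinct points of $C(p)$ are at least $\sigma$ apart, this function is injective with probability at least $1-2^{-N}$.*

*Proof.* Let $C=C(p)$ be finite, so $|C|\le B$. We first describe each point by exponentially many bits, and then compress the description.

*Labels.* A *position* is a pair $q=(e,l)$ of nonnegative integers, encoded in $\ell=N^{O(1)}$ bits. We take $\ell$ large enough to include all $e\le\log_2(4/\sigma)$ and $l\le5B$. The *label* of $c$ at $q$ is the truth value of
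$$C\cap[c+l2^{-e},\,c+(l+1)2^{-e}]\ne\emptyset.$$
This is a short existential condition on $p,c,q$.

If $C$ is $\sigma$-separated, distinct points have distinct label vectors. Indeed, suppose $c<c'$ have the same labels, and choose $e$ with $2\cdot2^{-e}\le c'-c<4\cdot2^{-e}$. For each $a\in C\cap[c,c+5B2^{-e}]$, equality of labels supplies $a'\in C$ with $2^{-e}\le a'-a\le5\cdot2^{-e}$. Starting from $a=c$, we obtain $B+1$ distinct points of $C$, a contradiction.

*The name of $c$.* There are $T=3\ell$ rounds, and round $r$ produces a reference point $c_r\in C$. For each round, draw in advance $M$ independent random affine maps $h\colon\mathbb F_2^\ell\to\mathbb F_2^{\ell+2}$. The same maps are used for all $p$ and $c$. Round $r$ proceeds as follows.

- Divide the positions into classes $U_0,\dots,U_{r-1}$. Here $U_s$ contains the positions at which exactly $s$ of $c_1,\dots,c_{r-1}$ disagree with the label of $c$.
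- For each class and each map $h$ of this round, record the position $q$ in the class that minimizes $(h(q),q)$ lexicographically, together with the label of $c$ at $q$. Record a blank if the class is empty.
- Let $c_r$ be the least point of $C$ having all labels recorded in this round. It exists because $c$ has them.

The name $\nu$ is the complete record. It is a function of $c$, and it determines $c_1,\dots,c_T$.

*Injectivity.* Regard hash values as numbers in $[0,1)$. For a nonempty class $U$, choose a power of two $\theta$ with $1/4\le\theta|U|\le1/2$. By pairwise independence, a given $q\in U$ is the only element with $h(q)<\theta$ with probability at least $\theta(1-\theta|U|)\ge1/(8|U|)$.

The classes depend only on earlier rounds. Thus a point that disagrees with $c$ on more than a tenth of $U$ has all the labels recorded for $U$ with probability at most $(79/80)^M$. Choose $M$ so that $B^2T^2(79/80)^M\le2^{-N}$. With probability at least $1-2^{-N}$, for every $c$ and $r$, the point $c_r$ disagrees with $c$ on at most a tenth of each class.

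In that event, give each position in $U_s$ the weight $2^s$. The total weight starts at $2^\ell$ and grows by a factor of at most $1.1$ per round. At any position, the number of disagreeing reference points is therefore at most $\ell+T\log_21.1<T/2$. The labels of $c$ are the majority labels of $c_1,\dots,c_T$, so $\nu$ determines $c$.

*Quantifiers.* Quantify $c_1,\dots,c_T$ existentially. Minimality of the recorded positions, emptiness of classes, and minimality of the reference points are expressed by universal quantifiers over a position and a real number. What remains is a Boolean circuit of polynomial size whose inputs are short existential conditions.

Such a circuit has a $\forall\exists$ definition: every assignment to its inputs either satisfies the circuit or gives some condition the wrong truth value. The whole formula thus has prefix $\exists\forall\exists$. ∎

### 3.4 Approximate continuous model counting

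*Proof of Theorem 1.* Assume $\varepsilon\le1/100$. By (T3), either $\mu=0$ or $\mu\ge\mu_0$ for a known tiny $\mu_0$. Apply Proposition 1 with a tiny $\eta\le\varepsilon\mu_0/4$.

By (T4), there is a tiny $\sigma$ such that, outside a set of measure $\eta$, every $C_i(x_{<i})$ is $\sigma$-separated and at distance more than $\sigma$ from $x_i$. Apply Proposition 2 to each $C_i$ with this $\sigma$.

Call $x\in S$ *good* if it satisfies these conditions and (1), and the naming functions on all $k$ sets $C_i(x_{<i})$ are injective. Suppose $\mu>0$. The expected measure lost to the last requirement is at most $k2^{-N}\mu\le\varepsilon\mu/100$. So with probability at least $0.98$ the good points have measure at least $(1-\varepsilon)\mu$. We assume this from now on.

*Changing coordinates.* For $x\in S$, let $c_i$ be the nearest point of $C_i(x_{<i})$, with ties broken to the left. Let $\nu_i$ be its name and put $y_i=x_i-c_i$. The set $S^*$ of all resulting pairs $(\nu,y)$ has a short definition in $\mathsf{NRA}_{\max(j,3)}$. We measure it by counting $\nu$ and integrating over $y$.

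For a vector $r$ of ranks, let $\tau_r$ subtract from each $x_i$ the $r_i$-th smallest point of $C_i(x_{<i})$, wherever these sets are finite and large enough. Each $\tau_r$ is injective and, by Fubini's theorem, preserves measure.

Points for which some $C_i(x_{<i})$ is infinite contribute a null set to $S^*$. Indeed, for the first such $i$, the vector $y_{<i}$ lies in one of finitely many sheared copies of a null set. The rest of $S$ splits into finitely many pieces with constant ranks and names. Hence $S^*$ has measure at most $\mu$.

On good points the map $x\mapsto(\nu,y)$ is injective, because $x_{<i}$ and $\nu_i$ determine $c_i$, and then $y_i$ determines $x_i$. Their image thus has measure at least $(1-\varepsilon)\mu$. By (1), it satisfies $\prod_i|y_i|\le B\mu$.

*Rescaling.* Restrict $S^*$ to $|y_i|>\sigma$ for all $i$. Define integers $e_i$ by $2^{-e_i}<|y_i|\le2^{1-e_i}$. For an integer $e$, put
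$$W(e)=\int_{S^*}\min\bigl(2^e,\,2^{e_1+\dots+e_k}\bigr).$$
On the image of the good points, $2^{e_1+\dots+e_k}\ge1/(B\mu)$. Therefore
$$(1-\varepsilon)\min(2^e\mu,\,1/B)\le W(e)\le2^e\mu.\tag{2}$$
This also holds when $\mu=0$.

For exponential $|e|$, the number $W(e)$ is the model count of a short $\mathsf{NRA}_{\max(j,3)}$ formula. Its free variables are:

- the bits of $\nu$ and of $e_1,\dots,e_k$;
- the reals $2^{e_i}y_i\in[-2,2]$;
- a real $\theta\in[0,1]$, constrained by $\theta\le2^{e-e_1-\dots-e_k}$.

Lemma 1 gives estimates with $|\widehat W(e)-W(e)|\le\varepsilon W(e)+\varepsilon/(10B)$.

*Finding the exponent.* Compare the estimates with the threshold $1/(2B)$. By (2), the estimate is below the threshold when $2^e\le1/(4B)$. When $2^e=1/\mu_0$, it is below the threshold exactly if $\mu=0$, and in that case we return $0$.

Otherwise, bisection finds in polynomially many steps an $e$ with
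$$\widehat W(e)<\frac1{2B}\le\widehat W(e+1).$$
By (2), the first inequality forces $2^e\mu<1/B$, and the second forces $2^e\mu\ge1/(5B)$. Using (2) again, we get $|2^{-e}\widehat W(e)-\mu|\le3\varepsilon\mu$. Return $2^{-e}\widehat W(e)$, having divided the required accuracy by a constant at the outset. ∎

*Proof of Theorem 2.* Run the same construction with the fixed accuracy $1/100$ and without names. Now let $S^*$ consist of all vectors $x-c$ with $x\in S$ and $c_i\in C_i(x_{<i})$, nearest or not. This set has a short $\mathsf{NRA}_j$ definition.

Up to a null set, $S^*$ is the union of exponentially many sets $\tau_r(S)$. Moreover, one rank vector describes the nearest centres of at least a $1/B$ fraction of the good points. So, with a larger $B$, inequality (2) becomes
$$\min(2^e\mu,1)/B\le W(e)\le B\,2^e\mu.$$
The same search, started at $2^e\le1/(4B^2)$, either detects $\mu=0$ or finds $e$ with $1/(5B^2)\le2^e\mu<1$. This proves the first two claims.

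Put $b=\lceil\log_2(5B^2)\rceil=\operatorname{poly}(|\varphi|)$, and let $\varepsilon$ now be the requested accuracy. If $e\ge b/\varepsilon$, then $e+1$ is within a factor $1+\varepsilon$ of $\log_2(2/\mu)$. Otherwise $\mu\ge2^{-b-b/\varepsilon}$, so Lemma 1 approximates $\mu$ itself with a multiplicative error in polynomial time. This suffices because $\log_2(2/\mu)\ge1$. ∎

*Proof of Corollary 1.* Here we scale all coordinates by the same factor. Suppose $\dim S\le n<k$, and let $L$ range over the Euclidean unit ball of $n\times k$ matrices. By the area formula and rotation invariance,
$$I(S):=\iint\#\{x\in S:Lx=b\}\,db\,dL=I([0,1]^n\times\{0\})\cdot\mathcal H^n(S).$$
Almost all the fibres counted here are finite, so they have at most $B$ points. By (T3), applied to the set of $(L,b)$ with nonempty fibre, $I(S)$ is zero or has a tiny lower bound.

Consider the bounded $\mathsf{NRA}_j$-definable set
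$$\{(L,b,y):\exists x\in S.\ Lx=b\ \wedge\ y\in x+[0,\delta]^k\}.$$
Its volume divided by $\delta^k$ is at most $I(S)$. The deficit is at most $B$ times the measure of those $(L,b)$ whose fibre has two distinct points within $\delta$ in the maximum norm. By (T4), a tiny $\delta$ makes the deficit at most $\varepsilon I(S)$.

Theorem 1 therefore approximates $I(S)$, and likewise the normalizing constant. Try $n=k,k-1,\dots,0$ until the measure is positive, using Theorem 1 directly for $n=k$. ∎

## 4 A Worked-Out Example

Let $\delta=2^{-2^n}$ with $n\ge1$, and let $a=1/\sqrt2$. Both are definable with $O(n)$ existentially quantified variables. Consider the subset of $[0,1]^2$ given by
$$0\le x_2-\frac{x_1^2}{2}\le\frac{\delta^2}{2((x_1-a)^2+\delta^2)}.$$
Its area is
$$\mu=\frac\delta2\Bigl(\arctan\frac{1-a}\delta+\arctan\frac a\delta\Bigr)\sim\frac{\pi\delta}2.$$
An additive error of $2^{-\operatorname{poly}(n)}$ cannot distinguish this from zero. Every vertical slice is a single interval, yet most of the area lies within $O(\delta)$ of the line $x_1=a$. The concentration is caused by the complex poles $a\pm\delta\sqrt{-1}$ of the slice length. For this reason our construction of centres works with complex points.

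Suitable centres are $C_1=\{a\}$ and $C_2(x_1)=\{x_1^2/2\}$, and singletons need no names. The displacements satisfy
$$|y_1|\,|y_2|\le\frac{\delta^2|y_1|}{2(y_1^2+\delta^2)}\le\frac\delta4\le\mu,$$
which is (1). Take $e=2^n$, a number with $n+1$ bits. Then the integrand defining $W(e)$ equals $1/\delta$ throughout. Apart from the truncation at $\sigma$, we have $W(e)=\mu/\delta$, which is close to $\pi/2$ and can be estimated by Lemma 1.

## 5 Value Estimation for Probabilistic Programs

Consider the loop-free programs of [6, Section 5], with uniform sampling, nondeterministic choice, and observations. We allow polynomial expressions and tests. The construction given there yields, in polynomial time, existential formulas $\varphi_{\rm acc}$ and $\varphi_{\rm rej}$. They describe the random inputs for which some execution accepts, respectively rejects. Put $\varphi_{\rm term}=\varphi_{\rm acc}\vee\varphi_{\rm rej}$.

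The *upper* and *lower values*, for cooperative and adversarial nondeterminism, are
$$\frac{\mathsf{mc}(\varphi_{\rm acc})}{\mathsf{mc}(\varphi_{\rm term})}\qquad\text{and}\qquad\frac{\mathsf{mc}(\varphi_{\rm term}\wedge\neg\varphi_{\rm rej})}{\mathsf{mc}(\varphi_{\rm term})}.$$
In [6], the termination probability is assumed to be bounded away from zero.

**Theorem 4.** *For programs with polynomial arithmetic and positive termination probability, both values can be approximated with a multiplicative error in randomized polynomial time with an oracle for $\mathsf{NRA}_3$. For the upper value of a program with linear arithmetic, an oracle for $\mathsf{RA}$ suffices.*

*Proof.* All the formulas above are in $\mathsf{NRA}_2$. Apply Theorem 1 to numerator and denominator. For the last claim, use Theorem 3. ∎

## 6 Concluding Remarks

Multiplicative approximation of volume lies within the polynomial hierarchy of the reals, and from the third level onward it costs no more than decision. The hashing procedure is unchanged. The additional work consists of finding coordinates in which it applies.

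### Further directions

*The first two levels.* We leave open whether the oracle in Theorem 1 can be $\mathsf{NRA}_j$ for $j=1,2$. The centres are already existentially definable, but our names need three blocks. We do not know the answer even for counting the real solutions of a system that has finitely many.

*Domains.* Like [6], we assume bounded domains for the free variables. Unbounded domains would require an effective tail estimate.

*Scalability.* Our queries have polynomial size, but they are large, and we make no claim of practical efficiency.

## A Appendix: Technical proofs

We prove Proposition 1. Subsection A.1 encloses the boundary of an approximation to $S$ in a complex hypersurface with a short description. Subsection A.2 uses it to define breakpoints on each coordinate line. Subsections A.3 and A.4 show that volume can concentrate only near breakpoints, and Subsection A.5 turns the breakpoints into centres.

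Complex variables are represented by pairs of real ones, and $\xi\cdot x=\sum_l\xi_lx_l$. A *curve* is a semialgebraic map from a real interval. Identities involving its derivative are understood to hold at all but finitely many points.

### A.1 An existential description of the boundary

A *min–max expression* is built in two stages. First combine polynomials, given by circuits, with binary $\min$ and $\max$. Then apply $O(1)$ operations of the form $\max_{y\in[0,1]^m}$ or $\min_{y\in[0,1]^m}$. An expression of polynomial size defines a tame, locally Lipschitz function.

**Lemma 2.** *For a short formula $\psi(x)$ one can construct in polynomial time a min–max expression $G(x,c)$, nonincreasing in $c$, such that*
$$\psi(x)\iff\exists c\in(0,1].\ G(x,c)\ge0.$$

*Proof.* Write each quantified variable as $(y_1-y_2)/y_3$ with $y_1,y_2,y_3\in[0,1]$. Add the guard $y_3>0$ and clear denominators. All quantifiers now range over unit cubes.

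Write the matrix using $\wedge$, $\vee$, and atoms $P\ge0$ and $P>0$. Translate these to $\min$, $\max$, $P$, and $P-c$, respectively. An existential block translates to $\max_yG$. It remains to translate the negation of a quantified formula, which is needed $O(1)$ times.

Fix $x$ with $G(x,c)<0$ for all $c\in(0,1]$. By (T2), $w=-G(x,c)$ satisfies a nonzero polynomial equation $P(c,w)=0$ of degree at most $E$, where $E\ge1$ is exponential and independent of $x$. After dividing by a power of $w$, we may assume $P(c,0)\not\equiv0$. Then $|P(c,0)|=|P(c,0)-P(c,w)|=O(w)$, so $w/c^E$ has a positive lower bound near $c=0$. By compactness it has one on all of $(0,1]$. Consequently the negation is represented by
$$G'(x,c')=\min_{c\in[0,1]}\bigl(-G(x,c)-c'c^E\bigr).$$
Pushing the sign and the added term inward makes this a min–max expression. ∎

**Lemma 3.** *Let a short formula define $T\subseteq[0,1]^n$, and let $\eta$ be tiny. There are an open set $A\subseteq(0,1)^n$ with $\operatorname{vol}(T\triangle A)\le\eta$ and a set $\Gamma\subseteq\mathbb C^n\times(\mathbb C^n\setminus\{0\})$, defined by a short existential formula over the field $\mathbb C$, such that:*

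1. *the projection $H$ of $\Gamma$ to the first factor contains $\partial A$ and the hyperplanes $x_l=0$ and $x_l=1$;*
2. *every curve $(x(t),\xi(t))$ in $\Gamma$ satisfies $\xi\cdot x'=0$;*
3. *$H$ has complex dimension $n-1$.*

*Proof.* Take $G$ from Lemma 2. Using (T4) twice, choose a tiny $c$ and then a tiny $\tau$ so that
$$A=\{x\in(0,1)^n:G(x,c)>-\tau\}$$
has the required accuracy. Any smaller $\tau>0$ also works. We regard $c$ as a constant.

Call a constructible set $J$ of complex triples $(x,w,\xi)$ *isotropic* if $w'=\xi\cdot x'$ along every curve in $J$. Say that $J$ *covers* a locally Lipschitz function $h$ if it contains $(x,h(x),\xi)$ for every real $x$ and every $\xi\in\partial h(x)$. Here $\partial h(x)$ is Clarke's generalized gradient, the convex hull of the limits of gradients at nearby points. It is nonempty, has a closed graph, and contains every Fréchet subgradient and supergradient [8].

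Let $\widetilde J$ consist of the triples $(x,w,\sum_a\beta_a\xi_a)$ with $(x,w,\xi_a)\in J$ and $\sum_a\beta_a=1$, where the $\beta_a$ are complex and the number of terms is one more than the dimension of $x$. By semialgebraic choice, $\widetilde J$ is isotropic if $J$ is.

We construct an isotropic set covering $G$ by induction on the expression. First replace every optimized variable $y$ by $3y^2-2y^3$. This polynomial maps both $[0,1]$ and $[-1/2,3/2]$ onto $[0,1]$. So $G$ is unchanged, and every optimum over a unit cube is now also an unconstrained local optimum.

For the innermost combination of polynomials $P$, let $J$ be the union of the isotropic sets $\{(x,P(x),\nabla P(x))\}$. The generalized gradient lies in the convex hull of the gradients of those $P$ that attain the value of the combination. So $\widetilde J$ covers it, by Carathéodory's theorem.

Next suppose an isotropic $J$ covers $h(x,y)$, and let $g(x)=\max_yh(x,y)$. The set
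$$J_1=\{(x,w,\xi):\exists y.\ ((x,y),w,(\xi,0))\in J\}$$
is isotropic. If $g$ is differentiable at $x$ and $y$ is a maximizer, then $h(\tilde x,\tilde y)\le g(\tilde x)$ near $(x,y)$. Hence $(\nabla g(x),0)$ is a supergradient of $h$ there. Maximizers lie in a compact cube, so we may take limits and then convex combinations. This shows that $\widetilde{J_1}$ covers $g$. Minima are treated symmetrically.

There are $O(1)$ steps, and each increases the formula size polynomially. We obtain a short existential definition of an isotropic $J$ covering $G$.

The set $\{w:\exists x.\ (x,w,0)\in J\}$ is finite, since otherwise $J$ would contain a curve with $\xi=0$ and $w'\ne0$. By (T3), we can choose the tiny number $\tau$ so that $-\tau$ is not in this set. Let $\Gamma$ consist of all $(x,\xi)$ with $(x,-\tau,\xi)\in J$, together with the pairs in which $x_l\in\{0,1\}$ and $\xi$ is the $l$-th unit vector. Properties 1 and 2 follow.

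Finally, $H$ is constructible. If it had dimension $n$, we could choose $\xi(x)$ semialgebraically and continuously on an open set. Property 2, applied to line segments, would give $\xi=0$. This proves property 3. ∎

### A.2 Logarithmic derivatives and breakpoints

Apply Lemma 3 to $S$ with a tiny error, to be specified in Subsection A.5. Let $R$ be a primitive squarefree integer equation for the union of the hypersurface components of the Zariski closure of $H$. Put $D=\deg R$.

One quantifier block over $\mathbb C$ can be eliminated in exponential time [7], and $R$ divides the product of the resulting nonzero polynomials. By the standard bound on heights of factors, $R$ has exponential degree and coefficient length. The algorithm never computes $R$.

Let $\Omega$ be the union of the connected components of $\mathbb R^k\setminus\{R=0\}$ that meet $A$. The real points of the remaining components of the closure of $H$ have codimension at least two, so removing them disconnects no connected open set. As $\partial A\subseteq H$, the sets $\Omega$ and $A$ differ by a null set. Also $\Omega\subseteq(0,1)^k$, because $R$ vanishes on the faces of the cube.

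Choose a known exponential even integer $d>\max(2D,k+1)$, and put
$$Q(x)=1+\sum_{l=1}^kx_l^d,\qquad f=R^2/Q.$$

Let $E$ be an exponential integer, fixed in the next proof. For $x\in\mathbb C^k$ with $Q(x)\ne0$, consider the vector $\nabla Q(x)/Q(x)$ and all vectors
$$\frac{\xi}{s\,\xi\cdot v},\qquad\text{where }v\in\{1,\dots,E\}^k,\quad s\in\mathbb C,\quad(x-sv,\xi)\in\Gamma,\quad s\,\xi\cdot v\ne0.\tag{3}$$
Let $K(x)$ be the real convex hull of these vectors and their negatives. Convex combinations of $2k+1$ terms suffice, so $K$ has a short existential definition.

For $p\in[0,1]^{i-1}$ and real $t$, define
$$\kappa_i(p,t)=\sup\bigl\{|\theta_i|:\ z\in\mathbb C^{k-i},\ \theta\in K(p,t,z),\ \theta_{i+1}=\dots=\theta_k=0\bigr\}\in[0,\infty].$$

**Lemma 4.**

1. *If $R(x)Q(x)\ne0$, then $\nabla f(x)/f(x)\in d\cdot K(x)$.*
2. *For all $i$, $p$, and $\lambda>0$, the set $\{t:\kappa_i(p,t)>\lambda\}$ has measure at most $B/\lambda$.*

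*Proof.* (1) The set $H$ contains a dense open subset of $\{R=0\}$. A semialgebraic choice of $\xi$ over this subset is continuous on a smaller dense open subset. At its smooth points, Lemma 3(2) makes $\xi$ a nonzero multiple of $\nabla R$. So the points of $\{R=0\}$ that are singular or admit no such $\xi$ form a tame constructible set $Y$ of complex dimension at most $k-2$.

Fix $x$ with $R(x)\ne0$. For generic $v$, the polynomial $s\mapsto R(x-sv)$ has $D$ simple roots $s_1,\dots,s_D$, and no $x-s_av$ lies in $Y$. This holds because projection from $x$ is finite and generically unramified on the projective closure of the hypersurface.

By (T2), the real exceptional $v$ lie in the zero set of a nonzero polynomial whose degree has an exponential bound independent of $x$. Take $E$ larger than that bound. Then some $v\in\{1,\dots,E\}^k$ is not exceptional.

For this $v$, the roots $s_a$ are holomorphic functions near $x$, and $R$ is a constant multiple of their product. Implicit differentiation gives $\nabla s_a=\xi_a/(\xi_a\cdot v)$, where $\xi_a$ is normal to the hypersurface at $x-s_av$. Thus $\nabla R/R$ is a sum of $D$ vectors of the form (3). The claim follows from $2D+1\le d$.

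(2) By (T5), choose tame witnesses for $\kappa_i(p,t)>\lambda$, and put $x(t)=(p,t,z(t))$. Then $\theta\cdot x'=\theta_i$.

For a term of the form (3), the vector $v$ is piecewise constant. Lemma 3(2) gives $\xi\cdot(x'-s'v)=0$, so the product of this term with $x'$ is $s'/s$. The same is true of the term $\nabla Q/Q$, with $s=Q(x(t))$. Hence $|s'/s|>\lambda$ for at least one of $2k+1$ nowhere vanishing functions $s(t)$.

Fix one of them. By (T2), its real and imaginary parts satisfy polynomial equations of exponential degree. Taking a resultant gives a nonzero complex polynomial $P$ of exponential degree with $P(t,s(t))=0$. We may assume that $P$ is squarefree and not divisible by $s$.

Let $Y_s\subset\mathbb C$ consist of $0$ and the zeros of the discriminant, the leading coefficient, and the constant coefficient of $P$ with respect to $s$. This set has exponential size. Near all but finitely many real $t$ in its domain, $s$ agrees with a zero-free holomorphic branch on the disc about $t$ of radius $r=\operatorname{dist}(t,Y_s)$.

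A nonconstant branch takes each value at most $\deg P$ times. The image of its logarithm therefore contains no disc of radius greater than $\pi\deg P$. By Bloch's theorem, that image contains a disc of radius $c_0r|s'(t)/s(t)|$, with an absolute constant $c_0>0$. So $|s'/s|>\lambda$ forces $\operatorname{dist}(t,Y_s)=O(\deg P/\lambda)$. Summing over the $2k+1$ functions proves the claim. ∎

The set $Z_i(p)$ of *breakpoints* consists of $0$, $1$, and those $t\in(0,1)$ that have no neighbourhood on which $\kappa_i(p,\cdot)$ is constant or strictly monotone. It has a short definition. It is finite by the monotonicity theorem, so it has exponential size.

Between consecutive breakpoints, $\kappa_i(p,\cdot)$ is monotone. Let $t_0\in[0,1]$ and $\rho=\operatorname{dist}(t_0,Z_i(p))>0$. If $|t-t_0|\le\rho/2$, then $\kappa_i(p,\cdot)\ge\kappa_i(p,t)$ on an interval of length $\rho/2$. Lemma 4(2) gives
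$$\kappa_i(p,t)\le B/\rho\qquad\text{for }|t-t_0|\le\rho/2.\tag{4}$$

### A.3 A bound on periods

Fix $i<k$ and $p\in[0,1]^{i-1}$, and put $m=k-i$. Define
$$F_{t,u}(z)=R(p,t,z)^2-uQ(p,t,z),\qquad z\in\mathbb C^m.$$
For real $t$ and $u>0$, put
$$\Pi_u(t)=\int_{\{z\,:\,(p,t,z)\in\Omega,\ F_{t,u}(z)>0\}}F_{t,u}(z)^{1/d-1}\,dz.$$

Let $X_{t,u}\subset\mathbb P^{m+1}$ be the projective hypersurface with affine equation $w^d=F_{t,u}(z)$. Let $\Delta(t,u)$ be the resultant of the $m+1$ partial derivatives of the degree-$d$ homogenization of $F_{t,u}$. Then $X_{t,u}$ is smooth exactly when $\Delta(t,u)\ne0$. For $u\ne0$ it has no singular point at infinity, since the leading form of $F_{t,u}$ is $-u\sum_lz_l^d$.

The resultant has degree $(d-1)^m$ in each of its arguments [11, Chapter 13]. With $n=(m+1)(d-1)^m$, we therefore have, for real $t$,
$$\Delta(t,u)=\pm d^{\,n}\,Q(p,t,0)^{(d-1)^m}\prod_{b=1}^n\bigl(u-u_b(t)\bigr).\tag{5}$$
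The complex roots $u_b(t)$ can be chosen continuous and semialgebraic. The degree of $\Delta$ in $t$ is at most $dn$. As an integer polynomial in $(p,t,u)$, it has exponential degree and coefficient length, because it divides a nonzero Macaulay determinant of exponential size.

**Lemma 5.** *For every tiny $\zeta$ there is a huge $M$ with the following property. Suppose that $\zeta\le u\le1/\zeta$, that $(t_0-r,t_0+r)\subseteq[0,1]$, and that $|\Delta(t,u)|\ge\zeta$ on the complex disc $|t-t_0|<r$. Then $\Pi_u$ extends holomorphically to this disc, and $|\Pi_u(t)|\le M$ for $|t-t_0|\le r/2$.*

*Proof.* Write $X_t=X_{t,u}$. The parameters $(p,t,u)$ with $p\in[0,1]^{i-1}$, $|t|\le1$, $\zeta\le u\le1/\zeta$, and $|\Delta|\ge\zeta$ form a compact tame set $\mathcal P$. We use the standard theory of periods [22].

*The period.* Up to a constant, $\omega_t=dz_1\wedge\dots\wedge dz_m/w^{d-1}$ is the Poincaré residue form of $X_t$. It is holomorphic on $X_t$ because $d\ge m+2$. It depends holomorphically on $t$ and has no zeros on the affine part.

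For real $t$, the manifold $X_t(\mathbb R)$ has no points at infinity. On it, $R^2\ge uQ>0$. Hence the points with $(p,t,z)\in\Omega$ form an open and closed subset $\gamma_t$, jointly in $t$. Oriented by $\omega_t$, these subsets form a locally trivial family of compact $m$-manifolds, and
$$\int_{\gamma_t}\omega_t=2\Pi_u(t).$$
Transporting the homology class over the disc gives the holomorphic extension.

Equip $X_t$ with the Fubini–Study metric. Let $\|\gamma\|_t$ be the $L^2$ norm of the harmonic form Poincaré dual to the transported class. Equivalently, it is the supremum of $|\int_{\gamma_t}\alpha|$ over closed $m$-forms $\alpha$ of $L^2$ norm one. Then
$$2|\Pi_u(t)|\le\|\gamma\|_t\,\|\omega_t\|_{L^2}.$$
We bound the form, then the cycle at $t_0$, and then the growth of the cycle.

*The form.* The pointwise norm of $\omega_t$ is bounded over $\mathcal P$ by compactness. On the affine part it is a tame function, so (T3) gives a huge bound. The volume of $X_t$ is $d$ times that of $\mathbb P^m$. Hence $\|\omega_t\|_{L^2}$ has a huge bound.

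*The cycle at $t_0$.* By (T3), for real parameters in $\mathcal P$ the real locus lies in a ball of huge radius. By Crofton's formula, its volume has a huge bound.

By compactness, there is a $\sigma\in(0,1)$ such that the following holds for all these parameters. On the $\sigma$-neighbourhood $O$ of the real locus in $\mathbb C^{m+1}$, the Euclidean nearest-point map $\pi$ to the affine part of $X_t$ is well defined and $C^1$, with derivative of norm at most $2$ and normal Jacobian at least $1/2$. These conditions use $O(1)$ quantifier blocks. By (T1) and (T3), a tiny $\sigma$ works.

For $a\in\mathbb C^{m+1}$ with $|a|<\sigma$, the map $y\mapsto\pi(y+a)$ on $\gamma_{t_0}$ is homotopic to the inclusion. So for closed $\alpha$, in Euclidean norms,
$$\Bigl|\int_{\gamma_{t_0}}\alpha\Bigr|\le2^m\int_{\gamma_{t_0}}|\alpha|(\pi(y+a))\,dy.$$
Averaging over $a$ gives
$$\Bigl|\int_{\gamma_{t_0}}\alpha\Bigr|\le\frac{2^m\operatorname{vol}\gamma_{t_0}}{\operatorname{vol}\{|a|<\sigma\}}\int_O|\alpha|\circ\pi.$$
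The fibres of $\pi$ lie in normal discs of radius $\sigma$. By the coarea formula, the last integral is at most $7\sigma^2\int_{\pi(O)}|\alpha|$. On a ball of huge radius, the Euclidean and Fubini–Study metrics differ by at most a huge factor. The Cauchy–Schwarz inequality now gives a huge bound on $\|\gamma\|_{t_0}$.

*Growth.* The space $H^m(X_t,\mathbb C)$ is the flat orthogonal sum of its primitive part and, for even $m$, a line on which the norm is constant. The primitive parts form a polarized variation of Hodge structure of rank $h\le d^{m+1}$, whose Hodge norm is the $L^2$ norm above.

The *basic estimate* [20; 16, Section 2.3] states that the Higgs field $\vartheta$ of a polarized variation of rank $h$ on the punctured unit disc satisfies
$$\|\vartheta(\partial_s)\|\le\frac{C_0}{|s|\,\bigl|\log|s|\bigr|},\qquad C_0=\frac12\binom{h+1}3^{1/2}.$$
For $|t-t_0|\le r/2$, apply it to a disc of radius $r/4$ whose centre is at distance $r/8$ from $t$. This yields $\|\vartheta(\partial_t)\|\le12C_0/r$.

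The flat connection is the sum of a unitary connection, $\vartheta$, and the adjoint of $\vartheta$. Thus the logarithm of the norm of a nonzero flat section has gradient at most $24C_0/r$. It follows that $\|\gamma\|_t\le\exp(12C_0)\|\gamma\|_{t_0}$ for $|t-t_0|\le r/2$. Since $C_0$ is exponential, the lemma follows. ∎

A huge bound suffices because only its logarithm enters the following standard inequality. If $g$ is holomorphic on $|t-t_0|<r$ and $|g|\le L|g(t_0)|$ there, with $L\ge2$, then
$$|g(t_0)|\le\frac{O(\log^2L)}r\int_{t_0-r}^{t_0+r}|g(t)|\,dt.\tag{6}$$
To prove it, normalize $t_0=0$, $r=2$, and $g(0)=1$. The Taylor polynomial of degree $l=\lceil\log_2L\rceil+3$ is within $1/8$ of $g$ on $[-1,1]$. By Markov's inequality for derivatives of polynomials, its modulus is at least $1/2$ on a subinterval of length $1/(2l^2)$. There $|g|\ge3/8$, which gives (6).

### A.4 Volumes of slices

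Let $V_i(x_1,\dots,x_i)$ be the $(k-i)$-dimensional volume of the corresponding slice of $\Omega$. Thus $V_0=\operatorname{vol}\Omega$, and $V_k$ is the indicator function of $\Omega$. Define $V_i^\delta$ in the same way for $\Omega\cap\{f\ge\delta\}$.

**Lemma 6.** *For every tiny $\delta$ there is an exponential $B$ such that, for all $i$ and all $(p,t_0)\in[0,1]^i$ with $\rho=\operatorname{dist}(t_0,Z_i(p))>0$,*
$$V_i^\delta(p,t_0)\le\delta+\frac B\rho\,V_{i-1}(p).$$

*Proof.* First let $i=k$. We may assume $(p,t_0)\in\Omega$. By Lemma 4(1) and (4), $\partial_t\log f$ is bounded on $|t-t_0|\le\rho/2$ wherever $f\ne0$. So $f$ cannot reach zero on this interval. The whole interval lies in $\Omega$, and $V_{k-1}(p)\ge\rho$.

Now let $i<k$. We find many $u$ for which Lemma 5 applies on a disc of radius $\rho/B$, and then integrate over $u$.

*Motion of the roots.* On an interval where $u_b(t)\ne0$, choose a curve $z(t)$ with $F_{t,u_b(t)}=0$ and $\nabla_zF_{t,u_b(t)}=0$. At such a point $Q\ne0$. Otherwise $R=0$, so $\nabla_zQ=0$ and $z=0$, contradicting $Q(p,t,0)\ge1$.

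It follows that $f(p,t,z(t))=u_b(t)$ and $\nabla_zf=0$, and hence $u_b'/u_b=\partial_tf/f$. By Lemma 4(1),
$$|u_b'(t)|\le d\,\kappa_i(p,t)\,|u_b(t)|.$$
This also holds on intervals where $u_b$ vanishes. By (4) and Gronwall's inequality, there is an $r_1=\rho/B$ such that
$$|u_b(t)-u_b(t_0)|\le\frac{|u_b(t_0)|}{9n^2}\qquad\text{for real }t\text{ with }|t-t_0|\le r_1.\tag{7}$$
Since $|\partial_t\log Q(p,t,0)|\le d$, we can also ensure that $Q(p,t,0)^{(d-1)^m}$ varies by at most a factor $2$ on this interval.

*A disc without singular fibres.* Call $u>0$ *clear* if $|u-u_b(t_0)|\ge u/(8n)$ for all $b$. In every interval $[y/2,y]$, the clear numbers have measure at least $y/4$.

For clear $u$ we have $|u_b(t_0)|\le9n|u-u_b(t_0)|$. By (7), each factor $|u-u_b(t)|$ is at most $1+1/n$ times its value at $t_0$. By (5),
$$|\Delta(t,u)|\le6|\Delta(t_0,u)|\qquad\text{for real }t\text{ with }|t-t_0|\le r_1.$$
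Markov's inequality bounds the $l$-th derivative at $t_0$ by $6|\Delta(t_0,u)|\,((dn)^2/r_1)^l$. Summing the Taylor series, we obtain
$$|\Delta(t,u)|\ge\tfrac12|\Delta(t_0,u)|\ge\tfrac12\bigl(u/(8n)\bigr)^n$$
on the complex disc about $t_0$ of radius $r=r_1/(20(dn)^2)$.

Let $M_0$ be a huge upper bound for $f$ on the unit cube. Lemma 5 now applies, with a single tiny $\zeta$, to all clear $u\in[\delta/2,M_0]$. Choose a tiny $\delta'\le\delta/(8(k+1)M_0)$. If $\Pi_u(t_0)\ge\delta'$, apply (6) on the disc of radius $r/2$ with $L=M/\delta'$. Since $\log L$ is exponential, in either case
$$\Pi_u(t_0)\le\delta'+\frac B\rho\int_0^1\Pi_u(t)\,dt.\tag{8}$$

*Integration over $u$.* We have $F_{t,u}=Q\cdot(f-u)$, with $1\le Q\le k+1$ on the cube. Also
$$\int_0^yu^{-1/d}(y-u)^{1/d-1}\,du=\frac\pi{\sin(\pi/d)}\le2d.$$
By Tonelli's theorem,
$$\int_0^\infty u^{-1/d}\int_0^1\Pi_u(t)\,dt\,du\le2d\,V_{i-1}(p).\tag{9}$$
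On the other hand, the integrand $u^{-1/d}(y-u)^{1/d-1}$ is at least $1/y$, so the clear $u\in[y/2,y]$ contribute at least $1/4$. Taking $y=f(p,t_0,z)\ge\delta$ and integrating over $z$ gives
$$V_i^\delta(p,t_0)\le4(k+1)\int_{u\in[\delta/2,M_0]\text{ clear}}u^{-1/d}\,\Pi_u(t_0)\,du.$$
Substitute (8), and use (9) together with $\int_0^{M_0}u^{-1/d}\,du\le2M_0$. ∎

### A.5 Proof of Proposition 1

Choose the error in Subsection A.2 so that $\operatorname{vol}(S\triangle\Omega)\le\eta/4$. By (T4), there is a tiny $\delta$ with
$$2k\bigl(\operatorname{vol}\{x\in[0,1]^k:f(x)<\delta\}+\delta\bigr)\le\eta/4.$$

*The inequality for breakpoints.* Discard $x\in\Omega$ if $V_i>2(V_i^\delta-\delta)$ at $(x_1,\dots,x_i)$ for some $i$. At such a prefix, $V_i<2(V_i-V_i^\delta+\delta)$. Integrating over these prefixes and summing over $i$ shows that we discard measure at most $\eta/4$.

For each remaining $x$ and each $i$, Lemma 6 gives
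$$\operatorname{dist}(x_i,Z_i(x_{<i}))\cdot V_i(x_1,\dots,x_i)\le2B\,V_{i-1}(x_{<i}).$$
Chaining these inequalities, with $V_k(x)=1$, yields
$$\prod_{i=1}^k\operatorname{dist}(x_i,Z_i(x_{<i}))\le(2B)^k(\mu+\eta).\tag{10}$$
The factor $(2B)^k$ is still exponential.

*From breakpoints to centres.* The definition of $Z_i$ is short but need not be existential. To repair this, take a tiny $\sigma$ and apply Lemma 3, with error $\sigma^2$, to
$$T_i=\{(p,t)\in[0,1]^i:\operatorname{dist}(t,Z_i(p))\le\sigma\}.$$
Call the resulting sets $A_i$ and $H_i$, and put
$$C_i(p)=\{t\in[0,1]:(p,t)\in H_i\}.$$
This is a short existential definition. The sets $C_i$ are constructed independently of one another, so formula sizes do not accumulate with $i$. Each $C_i(p)$ contains $0$. It is finite for almost every $p$, because $H_i$ lies in a hypersurface.

Outside a set of $p$ of measure at most $2\sigma$, the fibres of $A_i$ and $T_i$ differ in measure by less than $\sigma/2$. Fix such a $p$, and let $t\in[0,1]$ be at distance at least $2\sigma$ from $Z_i(p)$. The segment from $t$ to its nearest breakpoint contains an interval of length $\sigma$ inside the fibre of $T_i$, and another outside it. It therefore meets both $A_i$ and its complement, and so it meets $\partial A_i\subseteq H_i$. Thus
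$$\operatorname{dist}(t,C_i(p))\le\operatorname{dist}(t,Z_i(p)).$$

The pairs $(p,t)$ excluded here have measure at most $2\sigma+4\sigma\max_p|Z_i(p)|$. For a suitable tiny $\sigma$, the sum over $i$ is at most $\eta/4$. Hence (10) implies (1) outside a subset of $S$ of measure less than $\eta$. ∎
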